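# Corrections beyond NNLO to massive lepton-pair production in longitudinally polarized hadron collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the coefficient functions of the polarized Drell-Yan cross section $d\Delta\sigma/dQ$ beyond next-to-next-to-leading order (NNLO). The annihilation, identical-quark and two-line interference contributions are expressed, to all orders, through unpolarized vector and axial-vector coefficient functions. This determines them at N$^3$LO and completes the doubly flavour non-singlet cross section at that order. For the $qg$ subprocess and the single-loop charge structure of the $gg$ subprocess, we show that the first two powers of the threshold expansion equal minus their unpolarized counterparts at every order. For the pure-singlet subprocess we calculate the leading power of $n_f$ to all orders and for all Mellin moments, and give the N$^3$LO term explicitly. At NNLO this calculation corrects the $\overline{\rm MS}$ pure-singlet coefficient function in the literature. The N$^3$LO terms that remain unknown all vanish at threshold.

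## 1 Introduction

Lepton-pair production with polarized protons, as at the RHIC, gives direct access to the helicity densities of the antiquarks. The next-to-leading order (NLO) corrections were calculated in [1]. Ravindran, Smith and van Neerven [2] obtained the NNLO coefficient functions for the invariant mass distribution. Since then the three-loop polarized splitting functions [3] and the three-loop coefficient functions of $g_1$ [4] have become available. Differential polarized $W$ production [5] and the transversely polarized Drell-Yan process [6] have been calculated at NNLO. The unpolarized cross section has advanced from NNLO [7] to N$^3$LO, for vector [8] and axial-vector [9] currents. To our knowledge, [2] is still the highest fixed-order result for $d\Delta\sigma/dQ$.

Our goal is to go beyond that order. We do not obtain the complete N$^3$LO correction, and Section 6 lists what is missing. We obtain three all-order results, Eqs. (3.4), (4.7) and (5.12), each of which fixes part of the third order. The last also gives a correction to the NNLO result, Eq. (5.14).

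Several of the ideas have a history. The equality, up to sign, of polarized and unpolarized non-singlet coefficient functions is used at second order in [2,10] and verified for semi-inclusive scattering in [11]. We add the axial-vector relation for two quark lines and treat all orders. The suppression of helicity flip by $(1-x)^2$ is the counting rule of [12]. It was examined for splitting functions through three loops in [3], where it was also found to fail for the $\overline{\rm MS}$ gluon-quark kernel. Its validity for $\overline{\rm MS}$ coefficient functions therefore needs a derivation. Ours takes as input the threshold expansion by regions [13], in the form worked out for this process in [14,15]. The summation of quark loops follows [16]. It has been applied to singlet deep inelastic scattering in [17], and an unpolarized off-shell subprocess like ours appears in [18].

Section 2 fixes the notation and the factorization scheme. Sections 3, 4 and 5 treat the non-singlet, gluon-initiated and pure-singlet contributions. Section 6 assembles the N$^3$LO cross section. The explicit pure-singlet coefficient functions are in Appendix A.

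## 2 Kinematics and treatment of $\gamma_5$

We consider $H_1+H_2\to\gamma^*(Q)+X$ with $n_f$ massless flavours of charges $e_i$. For $\Delta\sigma=[\sigma(++)-\sigma(+-)]/2$ and $\tau=Q^2/S$,

$$
\frac{d\Delta\sigma}{dQ^2}=\frac{4\pi\alpha^2}{3N_cQ^2S}\,\Delta W(\tau),\qquad 
\Delta W=\sum_{i,j=q,\bar q,g}\Delta f_i^{H_1}\otimes\Delta f_j^{H_2}\otimes\Delta_{ij}. \tag{2.1}
$$

The charges are included in $\Delta_{ij}(z)$, where $z=Q^2/s$. We write $\eta_{ij}$ for the unpolarized coefficient functions in the same normalization. At Born level $\eta_{q\bar q}=-\Delta_{q\bar q}=e_q^2\,\delta(1-z)$. For partons of definite helicity the coefficient functions are

$$
C_{ij}(+\pm)=\eta_{ij}\pm\Delta_{ij}. \tag{2.2}
$$

We expand in $a_s=\alpha_s/4\pi$, define moments by $\int_0^1dz\,z^{N-1}$, and write $\bar x=1-x$ for any variable $x$.

We work in $n=4-2\varepsilon$ dimensions, of which $d=n-2$ are transverse to the beams. For $\gamma_5$ we use the HVBM prescription [19]. In moment space, mass factorization of the partonic structure functions reads

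$$
\hat W_{ij}=\sum_{k,l}\Gamma_{ki}\,\Gamma_{lj}\,C_{kl}. \tag{2.3}
$$

Here $\Gamma-1$ consists of poles and $C$ is regular at $\varepsilon=0$. A common factor $1+O(\varepsilon)$ in all $\hat W_{ij}$ does not affect the result, so we take the Born term to be independent of $\varepsilon$.

Minimal subtraction in Eq. (2.3) defines the Larin scheme [20], denoted by L. The $\overline{\rm MS}$ densities are $\Delta f=Z\,\Delta f^{\rm L}$, where $Z$ acts on quarks and antiquarks only [3,10]. Its non-singlet part is fixed by chiral symmetry: the non-singlet polarized operators must be the chiral partners of the unpolarized $\overline{\rm MS}$ operators. The singlet density $\Delta\Sigma=\sum_i(\Delta q_i+\Delta\bar q_i)$ is multiplied by $Z^{\rm NS}+Z^{\rm PS}$, with

$$
Z^{\rm PS}=a_s^2\,n_fC_FT_f\,\xi+O(a_s^3),\qquad 
\xi(x)=16(1-x)+8(3-x)\ln x+4(2+x)\ln^2x. \tag{2.4}
$$

Each individual quark or antiquark density therefore receives $Z^{\rm PS}\Delta\Sigma^{\rm L}/2n_f$. Through order $a_s^2$, all entries of $Z-1$ vanish at least like $1-x$, up to logarithms (Eqs. (2.19)-(2.21) of [2]).

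## 3 Non-singlet quark subprocesses to all orders

The flavour dependence of a quark-antiquark coefficient function is

$$
\eta_{q_i\bar q_j}=\delta_{ij}\,X_{q\bar q}(e_i)+e_ie_j\,Y^V_{q\bar q}+R_{ij}, \tag{3.1}
$$

and likewise for $q_iq_j$. The function $X(e_i)$ is a combination of $e_i^2$, $e_i\sum e$, $\sum e^2$ and $(\sum e)^2$. It contains the annihilation graphs or, for $qq$, the identical-quark interferences. The function $Y^V$ has one photon vertex on each incoming quark line. Every term of $R_{ij}$ is independent of at least one of the two flavours.

We denote the polarized counterparts by $\Delta X$, $\Delta Y$ and $\Delta R$. We write $Y^A$ for the unpolarized coefficient of $e_ie_j$ when the photon is replaced by an axial-vector boson with couplings $e_i$. The functions $X$, $Y^V$ and $Y^A$ are known analytically through $a_s^3$. They can be read off from the charge decomposition in Eq. (2.15) of [9] and its ancillary files.

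To determine $\Delta X$ and $\Delta Y$, we couple the current to right- and left-handed quark fields through flavour matrices $T^R$ and $T^L$. For each hadron we collect the densities of quarks, or of antiquarks, into flavour matrices $F^R$ and $F^L$, according to the chirality of the field. On the diagonal, $F^R+F^L$ is the unpolarized density, while

$$
F^R-F^L=\Delta q\quad\text{for quarks},\qquad F^R-F^L=-\Delta\bar q\quad\text{for antiquarks}. \tag{3.2}
$$

We take $F_1$ and $F_2$ traceless. This removes $R_{ij}$ and loses no information on $X$ and $Y$. For the axial current we take $T^R=-T^L$ traceless as well, which suffices to extract $Y^A$. The trace part of the photon coupling is the baryon current, which is chirally invariant.

The group $SU(n_f)_R\times SU(n_f)_L$ has no anomaly in QCD. In the scheme of Section 2, the traceless parts of $T^\chi$ and $F^\chi$ belong to the adjoint representation of $SU(n_f)_\chi$. The coefficient functions do not depend on the hadronic states, so the factorized cross section is an invariant of this group. It is linear in $F_1$ and $F_2$ and quadratic in $T$.

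Such an invariant is a sum of products of traces, each containing matrices of one chirality only. We treat $n_f$ as a free parameter, so that different trace structures are independent. By parity, exchanging $R$ and $L$ leaves each coefficient unchanged. Since a single traceless matrix has no trace, there are only two cases.

In the first case $F_1$ and $F_2$ stand in the same trace, and so have the same chirality. These terms make up $X$. For the photon, $T^R=T^L$, and they depend on the densities through

$$
F_1^RF_2^R+F_1^LF_2^L=\tfrac12(F_1^R+F_1^L)(F_2^R+F_2^L)+\tfrac12(F_1^R-F_1^L)(F_2^R-F_2^L).
$$

Sums and differences of densities thus have the same coefficient.

In the second case $F_1$ and $F_2$ stand in different traces, and each is accompanied by one $T$. With $t_k^\chi={\rm Tr}(T^\chi F_k^\chi)$, the most general term is

$$
y\,(t_1^Rt_2^R+t_1^Lt_2^L)+y'\,(t_1^Rt_2^L+t_1^Lt_2^R). \tag{3.3}
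$$

For $T^R=T^L$, the product of the sums of densities has coefficient $(y+y')/2$, and the product of the differences has coefficient $(y-y')/2$. For $T^R=-T^L$, the product of the sums has coefficient $(y-y')/2$. Hence the polarized vector term is the unpolarized axial one.

Inserting the signs of Eq. (3.2), we obtain, for all $z$ and all orders,

$$
\boxed{\;\Delta X_{q\bar q}=-X_{q\bar q},\qquad \Delta X_{qq}=X_{qq},\qquad 
\Delta Y_{q\bar q}=-Y^A_{q\bar q},\qquad \Delta Y_{qq}=Y^A_{qq}.\;} \tag{3.4}
$$

The $\bar q\bar q$ subprocess follows by charge conjugation. At second order, the first relation contains Eq. (3.43) of [2]. The last two identify the interference term in Eq. (A.19) of [2] with the axial interference term of [7].

It remains to describe $\Delta R_{ij}$. For unequal incoming flavours, attaching the photon to a third quark line costs at least $a_s^4$. An open third line requires two more final-state quarks, and a closed one requires three gluons by Furry's theorem. Through N$^3$LO, therefore,

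$$
\Delta R_{ij}=(e_i^2+e_j^2)\,\Delta^{\rm PS}. \tag{3.5}
$$

At third order, the $n_f$-independent part of $\Delta^{\rm PS}$ differs between $qq$ and $q\bar q$. We return to $\Delta^{\rm PS}$ in Section 5.

## 4 Gluon-initiated subprocesses near threshold

Let $\rho=1-z\to0$, so that all final-state partons are soft. The symbol $O(N^{-k})$ allows for powers of $\ln N$ and applies to each coefficient of $a_s$ and $\varepsilon$. It corresponds to $\rho^{k-1}$ in $z$ space. As an auxiliary process we use the production of a scalar $H$ coupled to $G^a_{\mu\nu}G^{a\,\mu\nu}$.

We need the following properties of the threshold expansion of bare amplitudes [13-15].

1. Each term is a hard operator, convoluted with purely virtual collinear functions and a soft matrix element.
2. An extra collinear field or transverse derivative in the hard operator costs $\rho^{1/2}$. The emission of a soft quark from a collinear line costs at least $\rho^{1/2}$. A soft quark in the hard operator costs $\rho^{3/2}$.
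3. For a given final state, successive terms differ by whole powers of $\rho$, apart from multiples of $\varepsilon$. The reason is that odd powers of collinear transverse loop momenta integrate to zero.

For the photon, the only hard operator with two collinear fields is the quark current with the matrix $\gamma_\perp^\mu$. A two-gluon operator is forbidden by charge conjugation.

It follows that $\hat W_{q\bar q}$ is $O(1)$ and $\hat W_{qg}$ is $O(N^{-1})$. The $gg$ channel and all other quark-quark channels are $O(N^{-2})$. Minimal subtraction in the two processes passes this counting, order by order, to $C$ and $\Gamma$. In particular $\Gamma_{qg}$ and $\Gamma_{gq}$ are $O(N^{-1})$, and the kernels between different quarks or antiquarks are $O(N^{-2})$.

At leading power, the collinear function that turns a gluon into a quark and a soft quark is invariant under transverse rotations $SO(d)$. It maps vector $\otimes$ spinor to spinor, and so is proportional to $\gamma_\perp^a$. To all orders in $a_s$, the leading amplitudes therefore have the form

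$$
\begin{aligned}
M_{q\bar q}&=\mathcal S\;\bar v\,\gamma^\mu_\perp u, &\qquad M_{gg\to H}&=\mathcal S'\;\epsilon_1\!\cdot\epsilon_2,\\
M_{qg}&=\bar{\mathcal S}''\,{\not}\epsilon\,\gamma^\mu_\perp u, &\qquad M_{gg}&={\rm Tr}\big[\mathcal S'''\,{\not}\epsilon_2\gamma_\perp^\mu{\not}\epsilon_1\big]+(1\leftrightarrow2).
\end{aligned}\tag{4.1}
$$

The factors $\mathcal S$ carry colour and depend on the soft final state, but not on the incoming spins. Corrections are smaller by a factor $\rho$.

The expression for $M_{gg}$ covers graphs in which the photon couples to an open quark line. Such a line must end in two soft quarks, which already costs a full power of $\rho$. These are the only graphs contributing to the part of $\Delta_{gg}$ proportional to $\sum e^2$, where both photon vertices lie on a single quark loop. We do not treat the $(\sum e)^2$ part, which starts at N$^3$LO.

We use Eq. (2.3) with open spin indices. The quark density matrix has an unpolarized and a helicity component. The gluon density matrix has a trace, an antisymmetric part and a traceless symmetric part. Each $SO(d)$ component has its own kernel, and the traceless symmetric one does not mix with quarks.

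**The diagonal kernels.** In $q\bar q\to\gamma^*$ and $gg\to H$, the leading amplitude is a spin-independent factor times the Born amplitude. Consider its interference with the first correction. After integration over the soft partons, the correction becomes an $SO(d)$-invariant tensor. The only such tensors are $\gamma_\perp^\mu$ for a transverse photon index and $\delta^{ab}$ for the two gluons. A longitudinal photon index does not interfere with the leading term.

In both processes, then, $\hat W$ equals a scalar function $w$ times the Born spin tensor, up to $O(N^{-2})$. Off-diagonal kernels also enter only at $O(N^{-2})$. For every spin component $r$, after division by its Born value,

$$
w=\Gamma_r^2\,C_r+O(N^{-2}).
$$

Compare two components, and suppose that their $\Gamma$ and $C$ agree up to $O(N^{-2})$ below order $a_s^m$. At order $a_s^m$ we find

$$
2\big(\Gamma_r^{(m)}-\Gamma_{r'}^{(m)}\big)+\big(C_r^{(m)}-C_{r'}^{(m)}\big)=O(N^{-2}).
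$$

The first difference consists of poles and the second is regular, so each is $O(N^{-2})$. By induction,

$$
\Gamma_{qq}\ \text{and}\ \Gamma_{gg}\ \text{are independent of spin up to}\ O(N^{-2}). \tag{4.2}
$$

**The helicity selection rule.** Let $J$ generate rotations in the physical transverse plane. In the HVBM prescription, incoming helicity states have $J=\pm\frac12$ or $J=\pm1$. Equal helicities correspond to opposite signs of $J$.

We contract the photon indices with the four-dimensional metric. This changes the regular tensor $C$ only by $O(\varepsilon)$, so $C(++)$ still tends to $\eta+\Delta$.

In Eq. (4.1) only $\mu=1,2$ now occur, and each of $\gamma^1,\gamma^2$ reverses $J$ of a spinor. The matrix ${\not}\epsilon$ of a gluon with $J=\pm1$ annihilates spinors with $J=\pm\frac12$. Hence $M_{q\bar q}$, $M_{qg}$ and $M_{gg}$ vanish for equal helicities, exactly in $\varepsilon$. For instance, if $u$ has $J=\frac12$, then $\gamma^\mu_\perp u$ has $J=-\frac12$ and is annihilated by a gluon with $J=-1$.

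Both the amplitude and its conjugate thus lose a power of $\rho$:

$$
\hat W_{q\bar q}(++)=O(N^{-2}),\qquad \hat W_{qg}(++)=O(N^{-3}),\qquad \hat W_{gg}(++)\big|_{\sum e^2}=O(N^{-4}). \tag{4.3}
$$

With Eq. (4.2), the first relation gives $C_{q\bar q}(++)=O(N^{-2})$.

**Mass factorization.** Let $\Gamma^\pm=(\Gamma_{\bar qg}\pm\Delta\Gamma_{\bar qg})/2$ be the kernels for a gluon to produce an antiquark of equal or opposite helicity. Both consist of poles. Then

$$
\hat W_{qg}(++)=\Gamma_{qq}\Big[\Gamma_{gg}\,C_{qg}(++)+\Gamma^+C_{q\bar q}(++)+\Gamma^-C_{q\bar q}(+-)\Big]+O(N^{-3}). \tag{4.4}
$$

Each omitted term either involves three soft quarks, or is a spin-dependent part of a diagonal kernel times a factor $O(N^{-1})$.

The left side and the middle term in the bracket are $O(N^{-3})$. Suppose that $C_{qg}(++)$ and $\Gamma^-$ are $O(N^{-3})$ below order $a_s^m$. At that order Eq. (4.4) becomes

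$$
C_{qg}^{(m)}(++)+2e_q^2\,\Gamma^{-(m)}=O(N^{-3}).
$$

Separating the poles from the regular part, we conclude by induction that

$$
C_{qg}(++)=O(N^{-3}),\qquad \Gamma^-=O(N^{-3}). \tag{4.5}
$$

For the $gg$ channel, Eq. (2.3) gives $\Gamma_{gg}^2C_{gg}(++)$ and further terms. By the preceding results, each of those is $O(N^{-4})$:

- $\Gamma^+C_{qg}(++)$ and $\Gamma^-C_{qg}(+-)$;
- $\Gamma^+\Gamma^+C_{q\bar q}(++)$, and all products of two gluon-to-quark kernels that contain $\Gamma^-$;
- two gluon-to-quark kernels times any other quark-quark coefficient function;
- a spin-dependent part of $\Gamma_{gg}$ times a factor $O(N^{-2})$.

These estimates hold for arbitrary charges, and so for each charge structure. Equation (4.3) then gives

$$
C_{gg}(++)\big|_{\sum e^2}=O(N^{-4}). \tag{4.6}
$$

In $z$ space our result is, at every order in $a_s$ and up to logarithms in the remainders,

$$
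\boxed{\;\Delta_{qg}=-\eta_{qg}+O\big((1-z)^2\big),\qquad 
\Delta_{gg}\big|_{\sum e^2}=-\eta_{gg}\big|_{\sum e^2}+O\big((1-z)^3\big).\;} \tag{4.7}
$$

We have derived this in the Larin scheme. A transformation of the quark densities with $Z-1=O(N^{-2})$ changes $\Delta_{qg}$ by $O(N^{-3})$ and leaves $\Delta_{gg}$ unchanged. Through N$^3$LO only the two-loop $Z$ enters, so Eq. (4.7) also holds there in the $\overline{\rm MS}$ scheme.

At NLO the known coefficient functions [1,7] give

$$
\eta_{qg}+\Delta_{qg}=4a_se_q^2T_f\,(1-z)^2\Big[\ln\frac{(1-z)^2Q^2}{z\mu^2}-1\Big],
$$

in agreement with Eq. (4.7). Equations (4.2) and (4.5) also imply, to all orders in the Larin scheme, that $P_{qg}-\Delta P_{qg}=O((1-x)^2)$ and $P_{gg}-\Delta P_{gg}=O(1-x)$. This is the behaviour reported through three loops in [3]. The anomalous kernel $\Delta P_{gq}$ enters only the omitted terms above.

## 5 The pure-singlet subprocess at leading order in $n_f$

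The function $\Delta^{\rm PS}$ comes from

$$
q(p_1)+q'(p_2)\to\gamma^*+q(k_1)+q'(k_2),
$$

with the photon attached to the first quark line. These are the graphs $C$ of [2]. The amplitude and its conjugate each need one gluon between the two lines. The terms $a_s^{m+2}n_f^m$ therefore arise from inserting $m$ quark loops into these two propagators.

We set $Q^2=\mu^2=1$, $k=p_2-k_2$, $t=-k^2$ and $\lambda=\frac43T_fn_fa_s$. After coupling renormalization, the insertions replace $a_s$ by

$$
a(t)=\frac{a_s}{1-(\lambda/\varepsilon)\,(1-f\,t^{-\varepsilon})},\qquad 
f=\frac{6\,e^{\gamma_E\varepsilon}\,\Gamma(1+\varepsilon)\Gamma^2(2-\varepsilon)}{\Gamma(4-2\varepsilon)}=1+\tfrac53\varepsilon+\dots \tag{5.1}
$$

We use the variables

$$
y=\frac{2p_1\cdot k}{s},\qquad x=\frac{t}{ys},\qquad \zeta=\frac{Q^2}{(p_1+k)^2},
$$

so that $z=y\bar x\zeta$, $t=x/(\bar x\zeta)$ and $k_\perp^2=\bar y\,t$.

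**The spectator line.** Its polarized trace is proportional to $\epsilon^{\mu\nu p_2k}$. After the two-body phase space integration, the first line has only one antisymmetric structure, $\epsilon_{\mu\nu kp_1}$. Their contraction is proportional to $2-y-2\hat k^2/t$. Here $\hat k^2$ is the square of the transverse components beyond four dimensions, and its average is $(d-2)k_\perp^2/d$. Including the phase space factor $\bar y^{-\varepsilon}$, the $y$ integral factorizes:

$$
A=\int_0^1dy\,y^{N-1}\bar y^{-\varepsilon}\,\frac{2-(1+\varepsilon)y}{1-\varepsilon}
=\frac{(N+2)\,\Gamma(N)\Gamma(1-\varepsilon)}{\Gamma(N+2-\varepsilon)}. \tag{5.2}
$$

**The off-shell subprocess.** The coefficient of $\epsilon_{\mu\nu kp_1}$ is the helicity difference for $q+g^*\to\gamma^*+q$ with transverse gluons. In units $ys=1$, put $\ell=k+xp_1$ and $k_1=\alpha\ell+\beta p_1+\kappa$. The transverse vector $\kappa$ has squared length $\alpha\beta$. The two quark propagators have denominators $\bar x$ and $-\mathcal D$, with $\mathcal D=\beta+x\bar\alpha$.

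Let $\gamma_a$ be Euclidean transverse Dirac matrices and $K=\kappa_a\gamma_a$. For gluon index $a$, and up to a common factor $\alpha^{-1/2}$, the components of the amplitude in the photon index are

$$
M_c=-\frac{(\bar\alpha K\gamma_a-\alpha\gamma_aK)\gamma_c}{\mathcal D}-\frac{K\gamma_c\gamma_a}{\bar x},\qquad 
M\!\cdot p_1=\frac{\alpha\gamma_a}{\bar x},\qquad 
M\!\cdot\ell=-\frac{\alpha(\beta+x)\gamma_a+K\gamma_aK}{\mathcal D}.
$$

We form $\sum_c|M_c|^2-4\,{\rm Re}\,(M\cdot p_1)(M\cdot\ell)^\dagger$, with weight $\sigma=i\gamma_1\gamma_2$ for the quark spin and $i\epsilon^{ab}/2$ for the gluon spin. The trace follows from

$$
\gamma_c\sigma\gamma_c=(d-4)\sigma,\qquad \gamma_c\gamma_a\gamma_c=(2-d)\gamma_a,\qquad \kappa_a\kappa_b\to\alpha\beta\,\delta_{ab}/d.
$$

Dividing by the Born factor $4-d$, we obtain

$$
F=\frac{\beta}{\mathcal D^2}\Big(1-\frac{2\alpha}{1-\varepsilon}\Big)
-\frac1{1+\varepsilon}\Big[\frac{(1-\varepsilon)\beta}{\bar x^2}+\frac{2\varepsilon\beta+2\alpha(\beta+x)}{\bar x\,\mathcal D}\Big]. \tag{5.3}
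$$

Its sign corresponds to $-\Delta\hat W$. At $x=0$ it reproduces the NLO $qg$ result in Eq. (A.14) of [2], together with the $O(\varepsilon)$ term in Eq. (3.21) there.

Now substitute $\beta=\bar x\bar\alpha u$. Then $\zeta=\bar\alpha\bar u$ and $\mathcal D=\bar\alpha\omega$, with $\omega=1-\bar x\bar u$, and

$$
F=\frac{\bar xu}{\bar\alpha\,\omega^2}\Big(1-\frac{2\alpha}{1-\varepsilon}\Big)
-\frac1{1+\varepsilon}\Big[\frac{(1-\varepsilon)\bar\alpha u}{\bar x}+\frac{2\alpha}{\bar\alpha\bar x}+2\Big(\varepsilon-\frac{\alpha^2}{\bar\alpha}\Big)\frac u\omega\Big]. \tag{5.4}
$$

With $c_\varepsilon=e^{\gamma_E\varepsilon}/\Gamma(1-\varepsilon)$, the two-body phase space is $c_\varepsilon\,\zeta^\varepsilon(\alpha\bar\alpha u)^{-\varepsilon}\,\bar\alpha\,d\alpha\,du$. Hence

$$
-\Delta\hat W^{\rm PS}=4C_FT_f\,c_\varepsilon^2A\int_0^1\frac{dx}{x}\,d\alpha\,du\;\bar\alpha\,(\alpha\bar\alpha u)^{-\varepsilon}\,\bar x^N\zeta^{N-1+\varepsilon}\,t^{-\varepsilon}a^2(t)\,F. \tag{5.5}
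$$

**The integrals.** Expanding $t^{-\varepsilon}a^2(t)$ produces powers $t^{-\delta}$. With $M=N+\delta$, each gives

$$
I(\varepsilon,\delta)=\int_0^1dx\,d\alpha\,du\;\alpha^{-\varepsilon}\bar\alpha^M\,u^{-\varepsilon}\bar u^{M+\varepsilon-1}\,x^{-1-\delta}\bar x^M\,F.
$$

We expand $1/\omega$ in powers of $\bar x\bar u$, after which all integrals are beta functions. For the first term of Eq. (5.4) the series is Gauss's sum ${}_2F_1(2,M+\varepsilon;N+2;1)$, and

$$
\delta(\delta+\varepsilon)\,I_1=\frac{\Gamma(1-\varepsilon)\Gamma(M)}{\Gamma(M+1-\varepsilon)}\,\frac{M-1-\varepsilon}{M+1-\varepsilon}\;
\frac{\Gamma(2-\varepsilon)\Gamma(M+\varepsilon)\Gamma(1-\delta)}{\Gamma(N)\,(1-\delta-\varepsilon)}. \tag{5.6}
$$

Near the origin, the other three terms have only the simple pole at $\delta=0$. At $\varepsilon=0$ their contributions to $\delta^2I$ are, in order,

$$
\frac{\delta\,\Gamma(M)\Gamma(1-\delta)}{\Gamma(N)M(M+1)}\times\Big\{\frac1{M+2},\ \frac2M,\ \frac{-4H}{M+2}\Big\},\qquad 
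H=\sum_{j=0}^\infty\frac{(M)_j}{(N)_{j+1}\,(M+1+j)}. \tag{5.7}
$$

Define

$$
G(\varepsilon)=\frac{c_\varepsilon A}{f}=\frac{(N+2)\,\Gamma(N)\,\Gamma(4-2\varepsilon)}{6\,\Gamma(N+2-\varepsilon)\,\Gamma(1+\varepsilon)\,\Gamma^2(2-\varepsilon)},\qquad 
\Phi(\varepsilon,\delta)=\delta(\delta+\varepsilon)\,c_\varepsilon\,G\,f^{\delta/\varepsilon}\,I. \tag{5.8}
$$

The function $\Phi$ is analytic at the origin. We need it on three lines. Writing $\phi(\delta)=\Phi(0,\delta)$ and $\psi(\varepsilon)=\Phi(\varepsilon,-\varepsilon)$, Eqs. (5.6) and (5.7) give

$$
\begin{aligned}
\phi(\delta)&=G(0)\,e^{5\delta/3}\,\frac{\Gamma(M)\Gamma(1-\delta)}{\Gamma(N)M(M+1)}\Big[\frac{M-1}{1-\delta}+\frac{2\delta}{M}+\frac{\delta\,(1-4H)}{M+2}\Big],\\
\psi(\varepsilon)&=G(\varepsilon)\,\frac{(N-1-2\varepsilon)\,\Gamma(4-2\varepsilon)\,\Gamma(N-\varepsilon)}{6\,\Gamma(2-\varepsilon)\,\Gamma(N+2-2\varepsilon)}.
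\end{aligned}\tag{5.9}
$$

The pole at $\delta=0$ comes from $x=0$, where the subprocess is on shell. Thus

$$
\Phi(\varepsilon,0)=G(\varepsilon)\,[\,p-\varepsilon\,c(\varepsilon)\,],\qquad p=\frac{N-1}{N(N+1)},
$$

where $-2a_sT_f\,c(\varepsilon)$ is the subtracted NLO $qg$ coefficient function for unit charge.

**Summation and mass factorization.** We use

$$
a^2(t)=a_s^2\sum_m(m+1)(\lambda/\varepsilon)^m(1-ft^{-\varepsilon})^m.
$$

By the binomial theorem, the coefficient of $4C_FT_fa_s^2\lambda^m$ in Eq. (5.5) is

$$
\frac1{(m+2)\,\varepsilon^{m+2}}\sum_{j=2}^{m+2}(-1)^j\binom{m+2}{j}\Phi\big(\varepsilon,(j-1)\varepsilon\big).
$$

If we add and subtract the terms $j=0,1$, the sum becomes a finite difference of order $m+2$. Denoting Taylor coefficients by subscripts, the result is

$$
(-1)^m(m+1)!\,\phi_{m+2}-\frac{\psi(\varepsilon)}{(m+2)\,\varepsilon^{m+2}}+\frac{p\,G(\varepsilon)}{\varepsilon^{m+2}}-\frac{c(\varepsilon)\,G(\varepsilon)}{\varepsilon^{m+1}}+O(\varepsilon). \tag{5.10}
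$$

At leading order in $n_f$, the bare $qg$ cross section is the NLO one with the bare coupling. The kernel $\Gamma_{gg}$ cancels the coupling renormalization, so the $qg$ coefficient function receives no further corrections. Equation (2.3) reduces to

$$
-\Delta\hat W^{\rm PS}=-\Delta^{\rm PS,L}+2a_sT_f\,c(\varepsilon)\,\Delta\Gamma_{gq}+\Delta\Gamma_{\bar qq'}. \tag{5.11}
$$

For $Q\neq\mu$, the function $\Phi$ acquires the factor $(Q^2/\mu^2)^{-\delta-\varepsilon}$. The poles of Eq. (5.10) then depend on $Q/\mu$ only through $c(\varepsilon)$. Since $\Delta\Gamma_{\bar qq'}$ cannot depend on this ratio, $\Delta\Gamma_{gq}$ must be the pole part of $-2a_sC_F\sum_m\lambda^mG(\varepsilon)/\varepsilon^{m+1}$. The remaining poles form $\Delta\Gamma_{\bar qq'}$. The finite part is our result:

$$
\boxed{\begin{aligned}
\Delta^{\rm PS,L}&=-4C_FT_f\,a_s^2\sum_{m=0}^\infty\Big(\tfrac43T_fn_fa_s\Big)^m k_m(N)+\text{lower powers of }n_f,\\
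k_m&=(-1)^m(m+1)!\,\phi_{m+2}-\frac{\psi_{m+2}}{m+2}-c(0)\,G_{m+1}+p\,G_{m+2}.
\end{aligned}}\tag{5.12}
$$

The term $k_0$ is the complete NNLO pure-singlet function, and $k_1$ gives the complete $n_f$-dependent part at N$^3$LO. Both are written out in Appendix A. To this accuracy, the $\overline{\rm MS}$ result is

$$
\Delta^{\rm PS}=\Delta^{\rm PS,L}+Z^{\rm PS}/2n_f. \tag{5.13}
$$

We leave the third order in the Larin scheme, because the convention of [10] fixes $Z^{\rm PS}$ only through $a_s^2$.

**Checks.** The single poles give the splitting functions. First,

$$
\Delta P_{gq}=2a_sC_F\,\frac{d}{d\lambda}\big[\lambda G(\lambda)\big].
$$

Its two-loop term is $4C_Fa_s\lambda\,G(0)\,[S_1(N+1)-\frac53]$, which is the known $n_f$ term. Second,

$$
\Delta P_{\bar qq'}=4C_FT_f\,a_s^2\sum_m\lambda^m\big[\psi_{m+1}-(m+2)\,p\,G_{m+1}\big].
$$

At $N=1$ we have $p=0$ and $\psi=-\frac32\varepsilon-\frac14\varepsilon^2+\dots$ With $T_f=\frac12$ this gives

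$$
2n_f\,\Delta P_{\bar qq'}=-6C_Fn_f\,a_s^2-\tfrac23C_Fn_f^2\,a_s^3+\dots
$$

The first moment of $\xi$ is 3. The change of scheme adds $-2\beta_0a_sZ^{\rm PS}$, whose leading term in $n_f$ is $2C_Fn_f^2a_s^3$. The total three-loop coefficient is $\frac43C_Fn_f^2$. Both terms agree with the anomalous dimension of the singlet axial current [20]. This checks the loop insertions and also the normalization of $Z^{\rm PS}$.

Finally we compare $k_0$ with the function $\Delta^{(2)}_{C\bar C}$ in Eq. (A.18) of the preprint of [2]. Appendix A shows that, for all $N$,

$$
\Delta^{(2)}_{C\bar C}\big|_{[2]}=\Delta^{\rm PS,L}+a_s^2C_FT_f\,\xi .
$$

This confirms the diagram calculation of [2]. However, the finite renormalization used there is $Z^{\rm PS}/n_f$, twice the amount in Eq. (5.13). It is the shift of $\Delta q+\Delta\bar q$, whereas only one of these two densities annihilates with the other incoming parton. The coefficient function to be used with $\overline{\rm MS}$ densities is therefore

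$$
\boxed{\;\Delta^{(2)}_{C\bar C}=\Delta^{(2)}_{C\bar C}\big|_{[2]}-a_s^2C_FT_f\Big[8(1-z)+4(3-z)\ln z+2(2+z)\ln^2z\Big].\;} \tag{5.14}
$$

The same correction applies to $\Delta^{(2)}_{D\bar D}$. At $\mu=Q$, the first moment changes from $a_s^2C_FT_f(4\zeta_2-\frac12)$ to $a_s^2C_FT_f(4\zeta_2-2)$.

## 6 $d\Delta\sigma/dQ$ at N$^3$LO

Combining the preceding sections with the unpolarized results of [8,9], the third-order coefficient functions are now known to the following extent.

| Contribution | Determined | Still unknown |
|---|---|---|
| $q\bar q$ annihilation, identical quarks | all $z$, Eq. (3.4) | nothing |
| $e_ie_j$ interference | all $z$, Eq. (3.4) | nothing |
| $qg$ | $(1-z)^0$ and $(1-z)^1$ with all logarithms, Eq. (4.7) | $(1-z)^2$ onward |
| $gg$, structure $\sum e^2$ | $(1-z)^1$ and $(1-z)^2$ with all logarithms, Eq. (4.7) | $(1-z)^3$ onward |
| $gg$, structure $(\sum e)^2$ | not determined | all, starting at $(1-z)^1$ |
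| pure singlet | $n_f$ part for all $N$, Eq. (A.3) | $n_f^0$ part, starting at $(1-z)^1$ |

Every unknown term vanishes at $z=1$. The annihilation subprocess, which [2] found to dominate at RHIC energies, is complete.

For one observable nothing is missing. Assume isospin symmetry, and let $\delta q=\Delta u-\Delta d$ and $\delta\bar q=\Delta\bar u-\Delta\bar d$ in the proton. The proton-neutron difference of densities is traceless and contains no gluon. Since $e_u-e_d=1$, Eq. (3.4) gives

$$
\begin{aligned}
\Delta W^{pp}-\Delta W^{pn}-\Delta W^{np}+\Delta W^{nn}
={}&-2\,\delta q\otimes\delta\bar q\otimes\big[X_{q\bar q}(e_u)+X_{q\bar q}(e_d)+Y^A_{q\bar q}\big]\\
&+(\delta q\otimes\delta q+\delta\bar q\otimes\delta\bar q)\otimes\big[X_{qq}(e_u)+X_{qq}(e_d)+Y^A_{qq}\big].
\end{aligned}\tag{6.1}
$$

These densities evolve with $\Delta P^\pm_{\rm ns}=P^\mp_{\rm ns}$, which are known at four loops [21]. All perturbative ingredients of Eq. (6.1) are thus available at N$^3$LO.

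In summary, we have determined the non-singlet polarized Drell-Yan coefficient functions through N$^3$LO, the first two threshold powers of the $qg$ and the $\sum e^2$ part of the $gg$ coefficient functions, and the leading-$n_f$ pure-singlet function. Each result follows from a formula valid to all orders. We have also corrected the NNLO pure-singlet term. A complete N$^3$LO prediction for proton-proton collisions requires the entries in the last column of the table and the four-loop polarized singlet splitting functions. We have made no numerical study.

## Appendix A

We write $D_k=1/(N+k)$, $p=2D_1-D_0$ and $g=G(0)=2D_0-D_1$. The harmonic sums are $S_k=\sum_{j\le N}j^{-k}$ and $S_{k,l}=\sum_{j\le N}S_l(j)/j^k$, taken at argument $N$ unless indicated. The moment of $(2z-1)\ln[(1-z)^2/z]+\frac12(1-z)(5+3z)$ is

$$
c(0)=-2pS_1-D_0^2-2D_1^2+\tfrac52D_0-D_1-\tfrac32D_2 .
$$

The sum in Eq. (5.7) obeys $H(N)=1/[N(N+1+\delta)]+(1+\delta/N)\,H(N+1)$ and vanishes as $N\to\infty$. Solving this order by order gives

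$$
H=D_0+\delta\,(\zeta_2-S_2)+\delta^2\big[S_3+S_{1,2}(N-1)-\zeta_2S_1(N-1)\big]+O(\delta^3).
$$

Through third order, the gamma functions in Eqs. (5.8) and (5.9) expand as

$$
\begin{aligned}
\ln\frac Gg={}&\varepsilon\big(S_1+D_1-\tfrac53\big)+\varepsilon^2\big(\tfrac12S_2+\tfrac12D_1^2-\tfrac{31}{18}\big)+\varepsilon^3\big(\tfrac13S_3+\tfrac13D_1^3+2\zeta_3-\tfrac{197}{81}\big),\\
\ln\frac{\psi}{gD_0D_1(N-1-2\varepsilon)}={}&\varepsilon\big(2S_1+D_0+3D_1-\tfrac{13}3\big)+\varepsilon^2\big(2S_2+\tfrac12D_0^2+\tfrac52D_1^2-\tfrac{71}{18}\big)\\
&+\varepsilon^3\big(\tfrac83S_3+\tfrac13D_0^3+3D_1^3+2\zeta_3-\tfrac{421}{81}\big),\\
\ln\frac{\phi}{gD_0D_1\,B}={}&\delta\big(S_1+\tfrac53-2D_0-D_1\big)+\delta^2\big(\zeta_2-\tfrac12S_2+D_0^2+\tfrac12D_1^2\big)\\
&+\tfrac13\delta^3\big(S_3-2D_0^3-D_1^3\big),
\end{aligned}
$$

where $B$ is the square bracket in Eq. (5.9).

Inserting these into Eq. (5.12), the NNLO term is

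$$
\begin{aligned}
k_0={}&2gp\,S_1^2+\big(13D_0-13D_1-6D_0^2-6D_1^2\big)(\zeta_2-S_2)\\
&+\big(8D_0^3-14D_0^2-4D_1^2+20D_0-20D_1\big)S_1\\
&-9D_0^4+D_1^4+\tfrac{33}2D_0^3+\tfrac32D_1^3-27D_0^2-\tfrac{19}2D_1^2+\tfrac{147}4D_0-36D_1-\tfrac34D_2 .
\end{aligned}\tag{A.1}
$$

To take moments of Eq. (A.18) of [2], one needs

$$
\begin{aligned}
{\rm Li}_2(1-z)&\to D_0(\zeta_2-S_2),\qquad {\rm S}_{1,2}(1-z)\to D_0(\zeta_3-S_3),\\
{\rm Li}_3(1-z)-\ln(1-z)\,{\rm Li}_2(1-z)&\to D_0\big[\zeta_3-S_3+S_1(\zeta_2-S_2)\big],
\end{aligned}
$$

together with elementary moments and derivatives with respect to $N$. Here ${\rm S}_{1,2}(1-z)$ is the Nielsen polylogarithm. At $\mu=Q$, the moment of $-\Delta^{(2)}_{C\bar C}|_{[2]}/(4a_s^2C_FT_f)$ is Eq. (A.1) with its last line replaced by

$$
-9D_0^4+D_1^4+\tfrac{25}2D_0^3-\tfrac12D_1^3-21D_0^2-\tfrac{23}2D_1^2+\tfrac{131}4D_0-32D_1-\tfrac34D_2 .
$$

Equation (A.1) exceeds this by

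$$
4D_0^3+2D_1^3-6D_0^2+2D_1^2+4D_0-4D_1=\tfrac14\,\xi(N), \tag{A.2}
$$

which is the relation used in Section 5.

At N$^3$LO, the $n_f$-dependent part of the pure-singlet coefficient function at $\mu=Q$ is $-\frac{16}3a_s^3\,C_FT_f^2n_f\,k_1$, with

$$
\begin{aligned}
\frac{k_1}{g}={}&p\Big[\tfrac7{18}S_1^3+\tfrac76S_1S_2-\tfrac{11}9S_3-2\zeta_2S_1+\tfrac43\zeta_3\Big]+8D_0D_1D_2\,(2S_3-S_{2,1})\\
&+S_1^2\Big[-\tfrac56D_0^2+4D_1^2+\tfrac{97}{36}D_0-\tfrac{53}9D_1-\tfrac34D_2\Big]\\
&+S_2\Big[\tfrac{43}6D_0^2-12D_1^2+4D_2^2-\tfrac{419}{36}D_0+\tfrac{187}9D_1-\tfrac{53}{12}D_2\Big]\\
&+\zeta_2\Big[-8D_0^2+12D_1^2-4D_2^2+13D_0-22D_1+\tfrac{11}3D_2\Big]\\
&+S_1\Big[\tfrac{32}3D_0^3-\tfrac{16}3D_1^3-\tfrac{146}9D_0^2+12D_1^2+3D_2^2+\tfrac{949}{54}D_0-\tfrac{562}{27}D_1-\tfrac{19}2D_2\Big]\\
&-\tfrac{59}3D_0^4-2D_1^4+\tfrac{263}9D_0^3+\tfrac{17}9D_1^3-3D_2^3-\tfrac{1705}{54}D_0^2+\tfrac{151}9D_1^2+\tfrac{11}2D_2^2\\
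&+\tfrac{4831}{162}D_0-\tfrac{3058}{81}D_1-\tfrac32D_2 .
\end{aligned}\tag{A.3}
$$

The lowest moments are

$$
\begin{aligned}
k_0(1)&=\tfrac78-\zeta_2, &\qquad k_1(1)&=-\tfrac{299}{72}-\tfrac{10}3\zeta_2,\\
k_0(2)&=\tfrac{1339}{1296}, &\qquad k_1(2)&=-\tfrac{61307}{23328}-\tfrac89\zeta_2+\tfrac4{27}\zeta_3 .
\end{aligned}
$$

They follow from Eqs. (A.1) and (A.3), and also from setting $N=1,2$ in Eq. (5.12) before expanding.
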